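\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newenvironment{myproof}{\noindent{\bf\em Proof:}\ }{\hfill$\blacksquare$\vspace{10pt}}

\begin{document}
\title{Scale Invariance in Non-Extensive Systems\\
and the Optimal Aggregation of Energy Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fleischer showed that, in systems based on the entropy $S_u$, an aggregate of energy levels obeys differential identities of the same form as a single level. These identities do not close. This article gives a closed form of scale invariance: any aggregate can be replaced by $N$ temperature-independent levels that reproduce its partition function within a factor $e^{\pm\eps}$ throughout a temperature window. We determine the least such $N$ up to constant factors for all $u\ge1$, uniformly through the Boltzmann--Gibbs limit, and find its leading constant in several regimes. For $u=1$, up to a logarithmic additive term,
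\[
N=\frac1\pi\sqrt{\tfrac12\,\Delta\beta\,\Delta E\,\bigl(\ln(4/\eps)+O(\eps^2)\bigr)},
\]
and a theta function identity gives the exact coefficient for every $\eps\le1$. A constant multiple of $N$ levels also reproduces the transformed mean energy and its variance.
\end{abstract}

\section{Introduction}
In a 2005 article, Fleischer \cite{F05} added an energy exponent to the non-extensive formalism of Tsallis \cite{Ts88}. His main theorem, which extends \cite{FJ02,F05a}, is a scale invariance property. The probability and the transformed energy of an aggregate of levels vary with temperature by the same formulas as those of one level. This suggests treating aggregates as the units of a smaller system. The formulas, however, contain the internal variance of the aggregate, so they cannot be solved without returning to the original levels.

The present article constructs the smaller system and determines how small it can be. Its levels and degeneracies are independent of temperature, and their number does not depend on how many levels were aggregated. The main tool is an energy transformation that turns the Tsallis weight into a translation-invariant kernel. In the transformed variable, equally spaced spectra give a lower bound and equally spaced quadrature gives an upper bound. For Boltzmann--Gibbs statistics the two spacings agree exactly, at every accuracy.

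Section~\ref{sec:back} reviews Fleischer's theorem and related work. Section~\ref{sec:model} defines models of an aggregate and develops the tools. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:further} treats narrow aggregates, second moments and the high-accuracy limit. Section~\ref{sec:disc} draws some consequences, and Section~\ref{sec:conc} says what remains open.

\section{Background}\label{sec:back}
Let $f_i\ge0$ be the energies, $q\ge1$ the entropic parameter and $m>1$ the energy parameter of \cite{F05}. At temperature $t$, put
\[
u=(q-1)(m-1)+1,\qquad \alpha=\frac1{u-1},\qquad E_i=f_i^{\,m-1},\qquad \beta=\frac1t .
\]
The stationary probability $p_i$ is proportional to $W(\beta,E_i)$, and the transformed energy is $\hat E_i$, where
\[
W(\beta,E)=(1+\beta E/\alpha)^{-\alpha},\qquad \hat E=\frac{E}{1+\beta E/\alpha}.
\]
For $u=1$ all formulas are read as limits $\alpha\to\infty$, so that $W=e^{-\beta E}$.

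\subsection{Scale Invariance of Aggregated Levels}
An aggregate $A$ is a nonempty finite collection of levels, with repetitions allowed. Write $p_A=\sum_{i\in A}p_i$, and let $\langle\cdot\rangle_A$ and $\hat\sigma_A^2$ denote the conditional mean and the conditional variance of $\hat E$. Theorem~1 of \cite{F05} states that
\begin{equation}\label{eq:F}
\frac{\partial p_A}{\partial t}=\frac{p_A}{t^2}\bigl[\langle\hat E\rangle_A-\langle\hat E\rangle\bigr],
\qquad
\frac{\partial\langle\hat E\rangle_A}{\partial t}
=\frac{\hat\sigma_A^2+(u-1)\langle\hat E^2\rangle_A}{t^2}.
\end{equation}
The last numerator equals $(u-1)\langle\hat E\rangle_A^2+u\hat\sigma_A^2$, while a single level has only the first of these terms. Hence no fixed level reproduces an aggregate with two distinct energies. One remedy is to let the effective energy depend on temperature, as in \cite{RBM}. We instead use several fixed levels.

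\subsection{Discussion}
The closest results come from approximation theory and statistics. For $u=2$ the partition function is essentially a Markov function. Beckermann, Bisch and Luce \cite{BBL} bound the relative error of its rational interpolants by Zolotarev numbers, and Moussa \cite{Mo} finds the best relative low-rank approximation of the corresponding Cauchy kernel. At $u=2$ their upper bounds are finer than ours, but their arguments use the rational form of that kernel.

The case $u=1$ is related to Gaussian mixtures. Ma, Wu and Yang \cite{MWY} determine, up to constant factors, how many components approximate such a mixture in total variation and related divergences. Koyama \cite{Ko} proves geometric convergence for exponential sums, and Darrow \cite{Da} obtains sharp term counts for power-law densities. Those two works measure absolute error, which does not control a ratio of small partition functions such as $p_A$.

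Our results concern uniform relative error and arbitrary spectra, and cover all $u\ge1$. They also give the leading constant in the problem of \cite{MWY} for wide supports. Several ingredients are classical. The gamma representation of $W$ underlies superstatistics \cite{BC}, and its trapezoidal discretization was studied by Beylkin and Monz\'on \cite{BM}. Moment matching on Chebyshev systems \cite{KS} is also used in \cite{Da}. The lower bound combines de la Vall\'ee Poussin's alternation argument with the Perron vector from Bauer's theory of matrix scaling \cite{Ba}. Eigenvalues of different Toeplitz matrices give the lower bounds in \cite{MWY}.

\section{Models of an Aggregate}\label{sec:model}
Fix an energy range $[E_-,E_+]$ and a window $[\beta_-,\beta_+]$ in $[0,\infty)$, of positive lengths $\Delta E$ and $\Delta\beta$. If $u>1$ and $E_->0$, we also allow $\beta_+=\infty$, so the window may contain all temperatures. For a finite positive measure $\mu$, let $Z_\mu(\beta)=\int W(\beta,E)\,d\mu(E)$. An aggregate is identified with its counting measure.

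\begin{definition}
Let $0<\eps\le1$. An {\em $\eps$-model} of $A$ with $n$ levels is a positive measure $\nu$ on $[0,\infty)$ with at most $n$ atoms such that
\[
|\ln Z_\nu(\beta)-\ln Z_A(\beta)|\le\eps\quad\mbox{throughout the window.}
\]
Let $N$ be the least $n$ for which every aggregate in $[E_-,E_+]$ has such a model.
\end{definition}

If every block of a partition is replaced by an $\eps$-model, all block probabilities are reproduced within $e^{\pm2\eps}$. If only $A$ is replaced, the odds $p_A/(1-p_A)$ change by exactly $Z_\nu/Z_A$. The definition therefore asks for precisely what is needed to preserve these odds.

We write $\Lambda=\ln(4/\eps)$ and assume $1\le u\le u_0$, where $u_0$ is arbitrary. Unless stated otherwise, the positive constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend only on $u_0$.

\subsection{The Energy Transformation}
The energy range and the window enter only through the length
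\begin{equation}\label{eq:D}
D=\sqrt\alpha\;\mathrm{arsinh}\sqrt{\frac{\Delta\beta\,\Delta E/\alpha}{(1+\beta_+E_-/\alpha)(1+\beta_-E_+/\alpha)}}.
\end{equation}
Define $K(z)=\cosh^{-\alpha}(z/\sqrt\alpha)$. For $u=1$ these become $D=\sqrt{\Delta\beta\,\Delta E}$ and $K(z)=e^{-z^2/2}$.

\begin{lemma}\label{lem:normal}
There are monotone bijections $E\mapsto x$ and $\beta\mapsto y$ from the energy range and the window onto $[0,D]$, and positive continuous functions $a,b$, such that, for finite $\beta$,
\[
W(\beta,E)=a(E)\,b(\beta)\,K(x-y).
\]
\end{lemma}
\begin{myproof}
Put $\lambda=(E-E_-)/\Delta E$ and $\lambda'=(\beta_+-\beta)/\Delta\beta$. For $u=1$, take $x=D\lambda$ and $y=D\lambda'$.

For $u>1$, let $d=D/\sqrt\alpha$. Then $1+\beta E/\alpha=(1-\lambda,\lambda)\,Q\,(1-\lambda',\lambda')^{\top}$, where $Q$ is the positive matrix of the four corner values. By (\ref{eq:D}), $Q_{12}Q_{21}/(Q_{11}Q_{22})=\cosh^2d$. Positive row and column scalings therefore turn $Q$ into the matrix $Q_0$ with diagonal entries $1$ and off-diagonal entries $\cosh d$. On the other hand,
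\[
\cosh(\xi-\eta)=v(\xi)\,Q_0\,v(\eta)^{\top},\qquad v(\xi)=\frac{(\sinh(d-\xi),\ \sinh\xi)}{\sinh d}.
\]
As $\xi$ runs through $[0,d]$, the vector $v(\xi)$ passes monotonically through all directions in the positive quadrant. Matching directions defines $x=\sqrt\alpha\,\xi$ and $y=\sqrt\alpha\,\eta$. If $\beta_+=\infty$, apply the argument to $(1+\beta E/\alpha)/(1+\beta)$, which is affine in $1/(1+\beta)$.
\end{myproof}

For $u>1$ we also use $X=e^{2x/\sqrt\alpha}$ and $Y=e^{2y/\sqrt\alpha}$, in which
\begin{equation}\label{eq:XY}
K(x-y)=\bigl(2\sqrt{XY}/(X+Y)\bigr)^{\alpha}.
\end{equation}
The kernels $(X+Y)^{-\alpha}$ and $e^{xy}$ are strictly totally positive, meaning that all their minors with increasing arguments are positive \cite{Ka}. Hence so is $K(x-y)$. Applying Lemma~\ref{lem:normal} to large rectangles gives a {\em zero count}: a nontrivial real combination of $l$ functions $W(\cdot,E_j)$ with distinct $E_j\ge0$ has at most $l-1$ zeros in $[0,\infty)$.

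\subsection{The Critical Spacing}
For $h>0$ let
\[
\Theta(h)=\frac{\sum_{k\in\mathbb Z}K(2kh)}{\sum_{k\in\mathbb Z}K((2k+1)h)} .
\]
This continuous function tends to $1$ as $h\to0$ and to $\infty$ as $h\to\infty$. Let $s$ be the smallest solution of $\Theta(s)=e^{\eps}$, and put
\begin{equation}\label{eq:L}
\omega=\frac\pi s,\qquad L=\frac{D}{2s}=\frac{D\omega}{2\pi}.
\end{equation}
For $u=1$, Poisson summation and Jacobi's triple product give
\begin{equation}\label{eq:theta}
\ln\Theta(h)=\ln\frac{\sum_{j\in\mathbb Z}p^{j^2}}{\sum_{j\in\mathbb Z}(-1)^jp^{j^2}}
=4\sum_{k\ge1}\mathrm{artanh}\,(p^{2k-1}),\qquad p=e^{-\pi^2/(2h^2)}.
\end{equation}
In that case $2\Lambda\le\omega^2=2\Lambda+O(\eps^2)$.

For general $u$, the beta integral gives the normalized Fourier transform of $K$:
\[
\phi(\xi)=\frac{\int K(z)e^{i\xi z}dz}{\int K(z)\,dz}
=\frac{|\Gamma(\alpha/2+i\sqrt\alpha\,\xi/2)|^2}{\Gamma(\alpha/2)^2}=:e^{-I(\xi)}.
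\]
We compare $I$ with the convex function
\[
H(\xi)=\int_0^\xi\sqrt\alpha\,\arctan(v/\sqrt\alpha)\,dv\ \asymp\ \min(\xi^2,\sqrt\alpha\,\xi),\qquad \xi\ge0.
\]
Note that $H(\xi)/\xi$ is increasing, and that $I=H=\xi^2/2$ when $u=1$.

\begin{lemma}\label{lem:omega}
For $\xi\ge0$,
\[
H\le I\le H+\ln(1+\xi^2/\alpha)\le(2u-1)H,\qquad
\frac{|\Gamma(\alpha+i\sqrt\alpha\,\xi)|}{\Gamma(\alpha)}\le e^{-H(\xi)}.
\]
Moreover $H(\omega)\le\Lambda+1$, $I(\omega)\ge\Lambda-\ln2\ge\Lambda/2$, and $\omega\asymp\sqrt\Lambda+\Lambda/\sqrt\alpha$.
\end{lemma}
\begin{myproof}
The function $\ell(k)=\ln(1+\alpha\xi^2/(\alpha+k)^2)$ decreases, and differentiation in $\xi$ shows that $\frac12\int_0^\infty\ell=H$. By the product formula for $\Gamma$, we have $I=\sum_{k\ge0}\ell(2k)$, while the second gamma ratio equals $\exp(-\frac12\sum_{k\ge0}\ell(k))$. Comparing sums with integrals gives $H\le I\le H+\ell(0)$ and the bound on that ratio. The inequality $\ell(0)\le2H/\alpha$ follows by differentiation from $v/(1+v^2)\le\arctan v$.

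Let $\Sigma_1$ and $\Sigma_0$ be the sums of $\phi(j\omega)$ over the odd and the even integers $j$. Poisson summation gives $\tanh(\eps/2)=\Sigma_1/\Sigma_0$. Since $\phi$ decreases on $[0,\infty)$, we have $1\le\Sigma_0\le1+\Sigma_1$. Together with $\eps/4\le\tanh(\eps/2)\le\eps/2$, this yields $\eps/4\le\Sigma_1\le\eps$. Also
\[
2e^{-I(\omega)}\le\Sigma_1\le2\sum_{j\ge1}e^{-jH(\omega)}=\frac{2}{e^{H(\omega)}-1}.
\]
The bounds on $I(\omega)$ and $H(\omega)$ follow. They imply $H(\omega)\asymp\Lambda$, which gives the order of $\omega$.
\end{myproof}

\subsection{Two Criteria}
A Chebyshev space of dimension $M$ is an $M$-dimensional space of continuous functions whose nonzero members have at most $M-1$ zeros.

\begin{lemma}\label{lem:upper}
Suppose that the functions $R(\cdot,y)$ lie in one Chebyshev space of dimension $M$ on $[0,D]$, and that $\kappa\le R(x,y)/K(x-y)\le\kappa e^{\eps}$ on $[0,D]^2$ for some $\kappa>0$. Then $N\le M/2+1$.
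\end{lemma}
\begin{myproof}
By Lemma~\ref{lem:normal} we may work with a positive measure $\mu$ on $[0,D]$ and the kernel $K$. There is a positive measure $\nu$ on $[0,D]$ with at most $M/2+1$ atoms that has the same integrals as $\mu$ on the Chebyshev space \cite[Ch.~II]{KS}. For each $y$,
\[
\kappa\int K\,d\nu\le\int R\,d\nu=\int R\,d\mu\le\kappa e^\eps\int K\,d\mu,
\]
and the same holds with $\mu$ and $\nu$ exchanged.
\end{myproof}

In particular, the upper bounds below hold for every finite positive measure on $[E_-,E_+]$, with model levels in the same interval.

\begin{lemma}\label{lem:lower}
Let $x_0<\dots<x_{2n}$ lie in $[0,D]$, and let $T=[K(x_i-x_j)]$. If $\lambda_{\min}(T)/\lambda_{\max}(T)>\tanh(\eps/2)$, then $N>n$.
\end{lemma}
\begin{myproof}
The case $n=0$ is trivial. Let $S=\mathrm{diag}((-1)^i)$. By strict total positivity, $ST^{-1}S$ has positive entries. The positive matrix $ST^{-1}ST$ thus has a positive eigenvector $v$, with eigenvalue $1/\delta\le\|T^{-1}\|\,\|T\|$. Hence
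\[
TSv=\delta\,STv,\qquad \delta>\tanh(\eps/2).
\]
Since $|TSv|<Tv$ entrywise, also $\delta<1$.

Let $E_i$ and $\beta_i$ correspond to $x=x_i$ and $y=x_i$. Put mass $v_i/a(E_i)$ at $E_i$, and let $\mu$ and $\nu_0$ consist of the even and the odd atoms respectively. The eigenvector equation says that $Z_\mu-Z_{\nu_0}=(-1)^j\delta\,(Z_\mu+Z_{\nu_0})$ at $\beta_j$. Thus
\[
(-1)^j\ln\bigl(Z_\mu(\beta_j)/Z_{\nu_0}(\beta_j)\bigr)>\eps,\qquad j=0,\dots,2n .
\]
These inequalities are strict, so we may take the $\beta_j$ finite and the masses of $\mu$ rational. After both measures are multiplied by a common denominator, $\mu$ is an aggregate.

If $\nu$ were an $\eps$-model of $\mu$ with $n$ levels, then $Z_\nu-Z_{\nu_0}$ would alternate strictly in sign at the $\beta_j$. It would have $2n$ zeros while involving at most $2n$ levels, contrary to the zero count.
\end{myproof}

\section{Optimal Scale Invariance Based on $S_u$}\label{sec:main}
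The next theorem shows that the number of levels needed for a wide aggregate is governed by the explicit quantity $L$ in (\ref{eq:L}).

\begin{theorem}\label{thm:main}
For every energy range, every window, $1\le u\le u_0$ and $0<\eps\le1$,
\begin{equation}\label{eq:main}
L\ <\ N\ \le\ \Bigl(1+C\,\frac{\ln\Lambda}{\Lambda}\Bigr)L+C\Lambda .
\end{equation}
For $u=1$,
\begin{equation}\label{eq:BG}
L\ <\ N\ \le\ L+C\bigl(\Lambda+\ln(1+L)\bigr).
\end{equation}
For fixed $\eps$, $N/L\to1$ whenever $u\to1$ and $D\to\infty$, at any relative rates.
\end{theorem}

\begin{myproof}
{\em The lower bound.} Take $n=\lfloor L\rfloor$ and $x_i=is$ for $0\le i\le2n$. Then $T$ is a Toeplitz matrix with symbol $\sigma(\vartheta)=\sum_kK(ks)e^{ik\vartheta}$. For $u>1$,
\[
K(z)=\prod_{k\ge0}\Bigl(1+\frac{z^2}{\alpha\pi^2(k+1/2)^2}\Bigr)^{-\alpha}.
\]
This is the Laplace transform, at $z^2$, of a sum of independent gamma variables. Hence for every $u\ge1$ the kernel $K$ is a mixture of centered Gaussians. By the triple product, the symbol of each Gaussian is least at $\vartheta=\pi$, and so the same is true of $\sigma$. Therefore $\lambda_{\min}(T)\ge\sigma(\pi)$. Every row sum of $T$ is less than $\sigma(0)$, so $\lambda_{\max}(T)<\sigma(0)$. Finally,
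\[
\frac{\sigma(\pi)}{\sigma(0)}=\frac{\Theta(s)-1}{\Theta(s)+1}=\tanh(\eps/2).
\]
Lemma~\ref{lem:lower} gives $N\ge\lfloor L\rfloor+1>L$.

\medskip\noindent{\em A factorization of the kernel.} Define
\[
g(v)=\exp\bigl(\alpha+2\sqrt\alpha\,v-\alpha e^{2v/\sqrt\alpha}\bigr),
\]
and define $w=w(x,y)\in[0,D]$ by $e^{2w/\sqrt\alpha}=(X+Y)/2$. For $u=1$ this means $g(v)=e^{-2v^2}$ and $w=(x+y)/2$. Substitution in (\ref{eq:XY}) shows that, for every real $\tau$,
\[
\sqrt{g(x-\tau)}\,\sqrt{g(y-\tau)}=K(x-y)\,g(w-\tau).
\]
Summing over a lattice of step $h$ gives
\begin{equation}\label{eq:sum}
\sum_{\tau\in h\mathbb Z}\sqrt{g(x-\tau)}\sqrt{g(y-\tau)}=K(x-y)\,G_h(w),
\qquad G_h(w)=\sum_{\tau\in h\mathbb Z}g(w-\tau).
\end{equation}
Let $\eps_h=\ln(\max G_h/\min G_h)$. We claim that, if $B\ge3$ and $\eps_h+18e^{-B}\le\eps$, then
\begin{equation}\label{eq:count}
N\le\frac D{2h}+3+\begin{cases}\sqrt B/h,&B\le\alpha,\\ 8B,&B>\alpha.\end{cases}
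\end{equation}

\medskip\noindent{\em Truncation.} If $U$ has density proportional to $g$, then $\alpha e^{2U/\sqrt\alpha}$ is a gamma variable of shape $\alpha$; for $u=1$, $U$ is normal. Chernoff's bound gives $\Pr(\pm U\ge b)\le g(\pm b)$ for $b>0$. The function $g$ is monotone on each side of $0$, and the mean $h^{-1}\int g$ of $G_h$ is at most $e\min G_h$. Comparing sums with integrals, we obtain for either sign
\begin{equation}\label{eq:tail}
\sum_{\pm(w-\tau)>b+h}g(w-\tau)\le e\,g(\pm b)\,G_h(w).
\end{equation}
The inequality $e^z-1-z\ge z^2/(2+|z|)$ also gives
\begin{equation}\label{eq:g}
g(v)\le\exp\Bigl(-\frac{2v^2}{1+|v|/\sqrt\alpha}\Bigr).
\end{equation}

Suppose $B\le\alpha$, and take $b=\sqrt B$. Then $g(\pm b)\le e^{-B}$ by (\ref{eq:g}). Let $R$ be the part of the sum (\ref{eq:sum}) with $-b-h\le\tau\le D+b+h$. It has $M\le(D+2b)/h+3$ terms, and (\ref{eq:tail}) bounds the omitted ones.

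Suppose $B>\alpha$, and take $b=\frac12\sqrt\alpha\ln\lambda$ with $\lambda=4B/\alpha>4$. Then
\[
g(b)=(\lambda e^{1-\lambda})^\alpha\le e^{-\alpha\lambda/4}=e^{-B}.
\]
To form $R$, omit the terms with $\tau<-b-h$ and keep those with $-b-h\le\tau\le D-b$. Each remaining term contains the factor
\[
\sqrt{g(x-\tau)}=e^{\alpha/2-\sqrt\alpha\,\tau}X^{\alpha/2}e^{-z},\qquad
z=\tfrac\alpha2e^{-2\tau/\sqrt\alpha}X\in[0,2B].
\]
Replace $e^{-z}$ by its Taylor polynomial of degree $r-1$, where $r=\lceil15B\rceil$. The relative error is at most $e^{2B}(2eB/r)^r\le e^{-B}$. The modified terms sum to $X^{\alpha/2}$ times a polynomial in $X$ of degree less than $r$. Thus $R(\cdot,y)$ lies in a fixed space of dimension $M\le D/h+15B+3$.

In both cases the space is, up to a positive factor, a space of real exponential polynomials in $X$ (in $x$ if $u=1$). It is a Chebyshev space by Rolle's theorem. In both cases we also have $|R/(KG_h)-1|\le6e^{-B}$. Since
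\begin{equation}\label{eq:log}
\ln\frac{1+z}{1-z}\le3z\qquad(0\le z\le\tfrac12),
\end{equation}
the oscillation of $\ln(R/K)$ is at most $\eps_h+18e^{-B}$. Lemma~\ref{lem:upper} proves (\ref{eq:count}).

\medskip\noindent{\em The step for general $u$.} Choose $h=\pi/\omega'$ with $H(\omega')=\Lambda+2$. By the gamma description of $U$ and Lemma~\ref{lem:omega}, the $j$th Fourier coefficient of $G_h$, divided by the mean, has modulus
\[
|\Gamma(\alpha+ij\sqrt\alpha\,\omega')|/\Gamma(\alpha)\le e^{-|j|H(\omega')}.
\]
The sum of these moduli over $j\ne0$ is at most $2/(e^{\Lambda+2}-1)\le\eps/14$. Hence $\eps_h\le3\eps/14$ by (\ref{eq:log}), and $B=\Lambda+2$ is admissible in (\ref{eq:count}). If $B\le\alpha$, then $\omega'\le C\sqrt B$. In either case, therefore, $N\le(\omega'/\omega)L+C\Lambda$.

Lemma~\ref{lem:omega} gives $\omega'>\omega$, $H(\omega)\ge c\Lambda$ and $H(\omega)\ge\Lambda-C\ln\Lambda$. Consequently
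\[
\frac{\omega'}{\omega}\le\frac{\Lambda+2}{H(\omega)}\le1+C\,\frac{\ln\Lambda}\Lambda,
\]
which proves (\ref{eq:main}).

\medskip\noindent{\em The step for $u=1$.} Here $G_h$ is a periodized Gaussian, with its maximum at $0$ and its minimum at $h/2$. Since $g(v)=K(2v)$, these two values are the numerator and the denominator of $\Theta(h)$. Thus
\begin{equation}\label{eq:match}
\eps_h=\ln\Theta(h),
\end{equation}
so the same function governs the upper and the lower bound.

Take $h=s/(1+\gamma)$ with $\gamma=1/(1+L)$. In (\ref{eq:theta}), $(\ln\Theta)/p$ increases with $p$. Hence $\eps_h\le\eps e^{-\gamma\omega^2}\le\eps(1-\gamma/2)$, and $B=\Lambda+\ln(1+L)+3$ is admissible. Since $D/(2h)\le L+1$ and $1/h\le C\sqrt\Lambda$, (\ref{eq:count}) gives (\ref{eq:BG}).

\medskip\noindent{\em The limit $u\to1$.} Fix $\eps$, and let $s_1$ be the spacing for $u=1$. For $\alpha\ge1$ we have $K(z)\le1/\cosh z$. So $\Theta$ converges pointwise to the strictly increasing function in (\ref{eq:theta}), and $\limsup s\le s_1$. Now fix $h<s_1$. By (\ref{eq:g}), $G_h$ converges uniformly, and by (\ref{eq:match}) the limit of $\eps_h$ is less than $\eps$. A fixed $B$ is therefore eventually admissible, and $N\le D/(2h)+O_{\eps,h}(1)$. Thus $\limsup N/L\le s_1/h$. Let $h$ increase to $s_1$.
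\end{myproof}

\section{Further Scaling Relationships}\label{sec:further}

\subsection{Narrow Aggregates and a Uniform Law}
The additive term in (\ref{eq:main}) dominates when $L$ is much smaller than $\Lambda$. The next theorem covers that range and so gives the order of $N$ in every case.

\begin{theorem}\label{thm:uniform}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:uniform}
N\asymp1+\frac{\Lambda}{\ln(1+\Lambda/L)} .
\end{equation}
As $L/\Lambda\to0$, uniformly in the other parameters,
\begin{equation}\label{eq:narrow}
N=\frac{(1+o(1))\,\Lambda}{4\ln(\Lambda/L)}+O(1).
\end{equation}
\end{theorem}
\begin{myproof}
Put $\theta=L/\Lambda$. If $\theta$ is bounded below, both sides of (\ref{eq:uniform}) are of order $L$ by Theorem~\ref{thm:main}. Since $N\ge1$, it remains to prove (\ref{eq:narrow}). Fix $0<\gamma<1/2$ and let $\theta\to0$. Lemma~\ref{lem:omega} gives
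\begin{equation}\label{eq:small}
D^2(1/\Lambda+1/\alpha)\le C\theta^2 .
\end{equation}

For the upper bound, translate $x$ and $y$ to $[-D/2,D/2]$. Then
\[
K(x-y)=K(x)K(y)(1-z/\alpha)^{-\alpha},\qquad z=\alpha\tanh\frac x{\sqrt\alpha}\tanh\frac y{\sqrt\alpha},
\]
and $|z|\le D^2/4\le\alpha/2$. Let $P(z)$ be the Taylor polynomial of $(1-z/\alpha)^{-\alpha}$ of degree $M-1$. As a function of $x$, $R=K(x)K(y)P(z)$ lies in a Chebyshev space of dimension $M$. Differentiation telescopes to
\[
\frac d{dz}\bigl[(1-z/\alpha)^\alpha P(z)\bigr]
=-\frac{\prod_{k=0}^{M-1}(1+k/\alpha)}{(M-1)!}\,z^{M-1}(1-z/\alpha)^{\alpha-1}.
\]
Integrating, and using $M!\ge(M/e)^M$, we find
\[
|R/K-1|\le2e^{D^2/4}\bigl[D^2(1/M+1/\alpha)\bigr]^M .
\]
Take $M=\lceil(1+\gamma)\Lambda/(2\ln(1/\theta))\rceil$. By (\ref{eq:small}), the right side is at most
\[
e^{C\theta^2\Lambda}\bigl[C\theta^2\ln(1/\theta)\bigr]^M\le e^{-\Lambda}=\eps/4
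\]
for small $\theta$. Now (\ref{eq:log}) and Lemma~\ref{lem:upper} give $N\le M/2+1$.

For the lower bound, constants may also depend on $\gamma$. Put $M=2N$ and $h=D/M$, so that $h<s$ by Theorem~\ref{thm:main}. For $T=[K((i-j)h)]_{i,j=0}^M$, Lemma~\ref{lem:lower} forces
\begin{equation}\label{eq:forced}
\lambda_{\min}(T)\le2(M+1)e^{-\Lambda}.
\end{equation}
Define $\xi_0>0$ by $I(\xi_0)=\gamma\Lambda$. By Lemma~\ref{lem:omega}, $\xi_0\le\omega$ and $\xi_0/\omega\ge H(\xi_0)/H(\omega)\ge c$. Hence $\vartheta=h\xi_0$ satisfies $cL/N\le\vartheta\le\pi$. For a unit vector $v$, let $F(z)=\sum_jv_jz^j$. Since $\int\phi\le C$ and $\xi_0\ge c$,
\[
v^\top Tv=\frac{\int|F(e^{ih\xi})|^2\phi(\xi)\,d\xi}{\int\phi(\xi)\,d\xi}
\ \ge\ c\,e^{-\gamma\Lambda}\,\frac1\vartheta\int_0^\vartheta|F(e^{i\eta})|^2d\eta .
\]
Interpolate $F$ at the points $z_j=e^{i(\eta+j\vartheta/(M+1))}$, $0\le j\le M$. They satisfy $|z_j-z_l|\ge2|j-l|\vartheta/(\pi(M+1))$. On the unit circle, the moduli of the Lagrange polynomials therefore sum to at most
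\[
\frac{(2\pi(M+1)/\vartheta)^M}{M!}\le(2\pi e/\vartheta)^M .
\]
Since $\max|F|\ge1$ there, $\sum_j|F(z_j)|^2\ge(\vartheta/(2\pi e))^{2M}$. Averaging over $0\le\eta\le\vartheta/(M+1)$ gives
\[
\lambda_{\min}(T)\ge\frac{c\,e^{-\gamma\Lambda}}{M+1}\Bigl(\frac{\vartheta}{2\pi e}\Bigr)^{2M}.
\]
With (\ref{eq:forced}) this yields $(cL/N)^{4N}\le e^{-(1-\gamma)\Lambda}$. The upper bound shows that $N\le C\Lambda$, so $4N\ln(C/\theta)\ge(1-\gamma)\Lambda$. As $\gamma$ is arbitrary, (\ref{eq:narrow}) follows.
\end{myproof}

\subsection{Second Moments}
One model can reproduce all the conditional quantities in (\ref{eq:F}) at once, with a number of levels of optimal order.

\begin{theorem}\label{thm:moments}
Every aggregate $A$ in $[E_-,E_+]$ has an $\eps$-model supported on at most $CN$ of its own levels with the following property. Throughout the window, it reproduces $\langle\hat E\rangle_A$ and $\langle\hat E^2\rangle_A$ within a factor $e^{\pm2\eps}$, and it reproduces $\hat\sigma_A^2$ and $\partial\langle\hat E\rangle_A/\partial t$ within a factor $e^{\pm4\eps}$.
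\end{theorem}
\begin{myproof}
Let $J=1+\beta E/\alpha$ and $W_2=W/J^2$. After rescaling $\beta$, $W_2$ is the weight with exponent $\alpha+2$. Its length (\ref{eq:D}) is $D\sqrt{1+2/\alpha}$, so by Lemma~\ref{lem:omega} its value of $L$ is at most $CL$. The constructions in Theorems~\ref{thm:main} and~\ref{thm:uniform} provide an $R$ with $\kappa\le R/W_2\le\kappa e^\eps$. As a function of $E$, it lies in a fixed space $V$, and $\dim V\le CN$ by (\ref{eq:uniform}).

By Carath\'eodory's theorem, some positive measure $\nu$ on at most $3\dim V$ levels of $A$ has the same integrals as $A$ on $V+EV+E^2V$. As in Lemma~\ref{lem:upper}, $\nu$ reproduces the integral of $PW_2$ within $e^{\pm\eps}$ for every polynomial $P(E)$ of degree at most two that is nonnegative on $[E_-,E_+]$. The choices $P=J^2$, $EJ$ and $E^2$ give $Z_A$, $Z_A\langle\hat E\rangle_A$ and $Z_A\langle\hat E^2\rangle_A$.

Since $\hat E_i-\hat E_j=(E_i-E_j)/(J_iJ_j)$, we also have
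\[
Z_A^2\,\hat\sigma_A^2=\frac12\sum_{i,j\in A}(E_i-E_j)^2\,W_2(\beta,E_i)\,W_2(\beta,E_j).
\]
With $R$ in place of $W_2$, this expression is the same for $A$ and $\nu$. Its terms are nonnegative, so $Z_A^2\hat\sigma_A^2$ is reproduced within $e^{\pm2\eps}$. Dividing by $Z_A$ or $Z_A^2$ proves the claims about moments. The claim about the derivative follows from (\ref{eq:F}), which also holds for weighted levels.
\end{myproof}

\subsection{The High-Accuracy Limit}
If $u>1$ and $D$ are fixed while $\eps\to0$, then $L\asymp\Lambda$. The leading constant is then the one associated with $u=2$ in \cite{BBL}. It depends only on $D/\sqrt\alpha$.

\begin{theorem}\label{thm:zolo}
Fix $u>1$ and $D$. Let $\mathbf K$ and $\mathbf K'$ be the complete elliptic integrals of the first kind for the modulus $e^{-2D/\sqrt\alpha}$ and for its complementary modulus. Then
\[
N\sim\frac{\mathbf K'}{4\pi\mathbf K}\,\ln\frac1\eps\qquad(\eps\to0).
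\]
\end{theorem}
\begin{myproof}
Let $b=e^{2D/\sqrt\alpha}$. Let $\zeta_M$ be the least value of $\max_{[1,b]}r^2$ over the functions $r(z)=\prod_{j=1}^M(z-a_j)/(z+a_j)$ with $a_j\in[1,b]$. Zolotarev's theorem gives $\ln\zeta_M=-2\pi M\mathbf K/\mathbf K'+O(1)$; see \cite{BT,Mo}. Fix $0<\gamma<1/2$. In this proof constants may depend on $u$, $D$ and $\gamma$.

The upper bound inserts an extremal $r$ into Cauchy's formula, a device also used in \cite{We}. We have $|r|\le1$ in the right half-plane. By the two-constants theorem, $|r|\le\zeta_M^{1/2-\gamma}$ in a neighborhood of $[1,b]$ that is independent of $M$. Since $1/r(z)=r(-z)$, the same bound holds for $1/r$ on a fixed contour around $[-b,-1]$ in the left half-plane.

For $Y\in[1,b]$, the function $F_Y(z)=((z+b)/(z+Y))^\alpha$ is analytic off $[-b,-1]$ and equals $1$ at infinity. For $X\in[1,b]$ it satisfies
\[
1\le F_Y(X)=1+\frac1{2\pi i}\oint\frac{F_Y(z)}{X-z}\,dz .
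\]
Inserting the factor $1-r(X)/r(z)$ in the integrand changes the right side by $O(\zeta_M^{1-\gamma})$. It also turns that side into a polynomial in $X$ of degree at most $M$ divided by $\prod_j(X+a_j)$. Multiply by $(2\sqrt{XY}/(X+b))^\alpha$ and use (\ref{eq:XY}). Lemma~\ref{lem:upper} then gives $N\le(M+3)/2$ whenever $C\zeta_M^{1-\gamma}\le\eps$.

For the lower bound let $M=2N$, and choose $X_0<\dots<X_M$ in $[1,b]$ to maximize the Cauchy determinant
\[
\det T_1=\prod_{i<j}\Bigl(\frac{X_i-X_j}{X_i+X_j}\Bigr)^2,\qquad
T_1=\Bigl[\frac{2\sqrt{X_iX_j}}{X_i+X_j}\Bigr].
\]
Maximality in each $X_i$ gives
\[
(T_1^{-1})_{ii}=\prod_{j\ne i}\Bigl(\frac{X_i+X_j}{X_i-X_j}\Bigr)^2\le\frac1{\zeta_M},
\]
so $\lambda_{\min}(T_1)\ge\zeta_M/(M+1)$. Let $T$ be the matrix of $K$ at the same points. The Fourier transforms of $1/\cosh(z/\sqrt\alpha)$ and of $K$ are positive. By Stirling's formula, each is comparable to $e^{-\pi\sqrt\alpha|\xi|/2}$ times a power of $1+|\xi|$. For a unit vector $v$ we have $|\sum_j v_je^{i\xi x_j}|^2\le M+1$, so H\"older's inequality gives
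\[
v^\top T_1v\le C\,(v^\top Tv)^{1-\gamma}(M+1)^\gamma .
\]
Lemma~\ref{lem:lower} forces $\lambda_{\min}(T)\le(M+1)\eps$. Hence $\zeta_{2N}\le C(2N+1)^2\eps^{1-\gamma}$. Take logarithms in both bounds, let $\eps\to0$, and then let $\gamma\to0$.
\end{myproof}

\section{Discussion}\label{sec:disc}

\subsection{Large Systems}
Suppose that $\Delta E$ is proportional to the volume, and that $\eps$ and a finite window are fixed. By (\ref{eq:BG}), the number of Boltzmann--Gibbs levels needed in the worst case grows as the square root of the volume, with an explicit constant. For fixed $u>1$, (\ref{eq:D}) shows that it grows at most logarithmically. It is even bounded if $\beta_->0$, since $\cosh^2(D/\sqrt\alpha)\le\beta_+/\beta_-$. Formula (\ref{eq:uniform}) covers the crossover between these behaviors.

If $q>1$ and the original energies lie in $[f_-,f_+]$ with $f_->0$, one model serves at all temperatures, with
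\[
D=\frac{\mathrm{arcosh}\bigl((f_+/f_-)^{(m-1)/2}\bigr)}{\sqrt{(q-1)(m-1)}} .
\]
Aggregation can also be repeated. The union of the constructed models is a positive measure on the same energy range, so it can again be reduced to $N$ levels. After $k$ rounds the logarithmic error is at most $k\eps$, however many aggregates are merged in each round.

\subsection{Finite Gaussian Mixtures}
Let $n^*(\eps,a)$ be the least number of unit-variance Gaussian components that approximates, within total variation $\eps$, every such mixture with means in $[-a,a]$. In the range below, Ma, Wu and Yang \cite[Theorem~1]{MWY} show that $n^*\asymp a\sqrt{\ln(1/\eps)}$. The case $u=1$ identifies the constant.

\begin{corollary}
If $\eps\to0$, $a/\sqrt\Lambda\to\infty$ and $\ln a=o(\Lambda)$, then
\[
n^*(\eps,a)\sim\frac a\pi\sqrt{2\ln(1/\eps)} .
\]
\end{corollary}
\begin{myproof}
Apply (\ref{eq:BG}) with accuracy $\eps/2$, in the variables $x,y$, on the interval $|x|\le a+\sqrt{2\Lambda}$. Add the constant function to the matched functions, so that the model is a probability measure. To do this within a Chebyshev space is not necessary: we may instead normalize afterwards, as follows. First apply (\ref{eq:BG}) only on $[-a,a]$ in $x$, with the window $|y|\le a+\sqrt{2\Lambda}$. This is allowed because $K(x-y)$ equals $e^{xy}$ up to factors of one variable, and it gives $D^2=4a(a+\sqrt{2\Lambda})$. Both mixtures then have at most a fraction $\eps/4$ of their mass outside the window, and they agree within $e^{\pm\eps/2}$ inside it. The model thus has mass $1+O(\eps)$, and after normalization its total variation error is $O(\eps)$. Since $D\sim2a$ and $\omega\sim\sqrt{2\Lambda}$, rescaling $\eps$ by a constant proves the upper bound.

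For the lower bound fix $0<\gamma<1/2$. Take $D=2a$, accuracy $\eps'=\eps^{1-2\gamma}$, $n=\lfloor L\rfloor$, and the Toeplitz matrix $T$ from Theorem~\ref{thm:main}. Then $\lambda_{\min}(T)\ge\sigma(\pi)\ge\eps'/4$. The positive vector $v=ST^{-1}S\mathbf 1$ has sum at most $4(2n+1)/\eps'$ and satisfies $TSv=S\mathbf 1$. Normalize its even part to a mixing distribution. By the alternation argument of Lemma~\ref{lem:lower}, every $n$-component density differs from this mixture by at least $c\eps'/n$ at some point.

If the total variation distance is $\delta$, the Fourier transform of the difference is at most $2\min(\delta,e^{-\xi^2/2})$ in modulus. The difference is therefore everywhere at most $C_\gamma\delta^{1-\gamma}$. Since $n=\eps^{-o(1)}$, we get $\delta>\eps$ for small $\eps$. Hence $n^*>n\sim(a/\pi)\sqrt{2(1-2\gamma)\Lambda}$, and $\gamma$ is arbitrary.
\end{myproof}

\section{Conclusion}\label{sec:conc}
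This article has strengthened the differential scale invariance of \cite{F05} to a reduction of any aggregate to a small system of the same kind. The reduction preserves probabilities, transformed energies and variances across a temperature window, and its size is of optimal order for all $u\ge1$. For partition functions, the leading constant has been found for wide aggregates as $u\to1$ or $\eps\to0$, for narrow aggregates, and in the high-accuracy limit at fixed $u>1$.

Some questions remain. When $u>1$ and $\eps$ are both fixed and $D\to\infty$, the two sides of (\ref{eq:main}) differ by a factor $1+O(\ln\Lambda/\Lambda)$. We conjecture, but have not proved, that $N/L\to1$ there as well. The leading constant for $L\asymp\Lambda$ is determined here only in the setting of Theorem~\ref{thm:zolo}, and the cut-off distributions with $u<1$ have not been treated.

\begin{thebibliography}{99}
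\bibitem{F05} Fleischer, M.: A generalization of Tsallis' non-extensive entropy and energy landscape transformation functions. arXiv preprint (May 2005)
\bibitem{Ts88} Tsallis, C.: Possible generalization of Boltzmann--Gibbs statistics. J. Stat. Phys. \textbf{52} (1988) 479--487
\bibitem{FJ02} Fleischer, M., Jacobson, S.: Scale invariance properties in the simulated annealing algorithm. Methodol. Comput. Appl. Probab. \textbf{4} (2002) 219--241
\bibitem{F05a} Fleischer, M.: Scale invariance and symmetry relationships in non-extensive statistical mechanics. arXiv:cond-mat/0501293 (2005)
\bibitem{RBM} Rubino, G., Brukner, \v C., Manzano, G.: Coarse-grained quantum thermodynamics: Observation-dependent quantities, observation-independent laws. arXiv:2507.15918 (2025)
\bibitem{BBL} Beckermann, B., Bisch, J., Luce, R.: On the rational approximation of Markov functions, with applications to the computation of Markov functions of Toeplitz matrices. arXiv:2106.05098 (2021)
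\bibitem{Mo} Moussa, J.E.: Minimax separation of the Cauchy kernel. arXiv:1909.06911 (2019)
\bibitem{MWY} Ma, Y., Wu, Y., Yang, P.: On the best approximation by finite Gaussian mixtures. arXiv:2404.08913 (2024)
\bibitem{Ko} Koyama, Y.M.: Exponential sum approximations of finite completely monotonic functions. arXiv:2301.08931 (2023)
\bibitem{Da} Darrow, D.: Sharp Gaussian approximation on the line. arXiv:2612.31705 (2026)
\bibitem{BC} Beck, C., Cohen, E.G.D.: Superstatistics. Physica A \textbf{322} (2003) 267--275
\bibitem{BM} Beylkin, G., Monz\'on, L.: Approximation by exponential sums revisited. Appl. Comput. Harmon. Anal. \textbf{28} (2010) 131--149
\bibitem{KS} Karlin, S., Studden, W.J.: Tchebycheff Systems: With Applications in Analysis and Statistics. Interscience, New York (1966)
\bibitem{Ba} Bauer, F.L.: Optimally scaled matrices. Numer. Math. \textbf{5} (1963) 73--87
\bibitem{Ka} Karlin, S.: Total Positivity, Vol. I. Stanford University Press (1968)
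\bibitem{BT} Beckermann, B., Townsend, A.: Bounds on the singular values of matrices with displacement structure. SIAM Review \textbf{61} (2019) 319--344
\bibitem{We} Webb, M.: Low-rank approximation of analytic kernels. arXiv:2509.14017 (2025)
\end{thebibliography}
\end{document}
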